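\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bl}{{\boldsymbol\ell}}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}

\allowdisplaybreaks
\begin{document}

\title[Critical smoothness for the generation of semigroups]{The critical symbol smoothness for the generation of semigroups by vector-valued pseudodifferential operators on the torus}
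\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many differences of a parabolic operator-valued toroidal symbol have to be controlled in order to obtain an analytic semigroup on $W_p^k(\T^n,E)$. For every Banach space $E$ and every $1\le p\le\infty$, the critical order is $n(1/r-1/\max\{p,p',r'\})$, where $r$ is the supremum of the Fourier types of $E$. Above this order we prove generation, also for symbols depending smoothly on $x$. Below it we construct a counterexample in the given space $E$. If $E$ has nontrivial type, generation holds for all $p$ if and only if the order exceeds $n/r$. For Lebesgue spaces $E$ we decide the endpoint for all $p$; it is attained only in certain cases with $E=L^1$ or $E=L^\infty$.
\end{abstract}

\keywords{Pseudodifferential operators, vector-valued Sobolev spaces, Fourier type, analytic semigroups}
\subjclass[2020]{35S05, 47D06, 42B15, 46B20}

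\maketitle

\section{Introduction}

This article is concerned with the amount of smoothness that a parabolic operator-valued symbol must have if the associated operator is to generate an analytic semigroup. We work on $\T^n=(\R/2\pi\Z)^n$ with the global quantization of Ruzhansky--Turunen \cite{RT}, where smoothness in the covariable $\bk\in\Z^n$ is measured by the number $\rho$ of differences that are under control. The starting point is the main theorem of Barraza Mart\'inez--Denk--Hern\'andez Monz\'on--Nau \cite{BDHN}: if $E$ is any Banach space and $a$ is an $x$-independent parabolic $L(E)$-valued symbol with $\rho\ge n+1$, then $-\op[a]$ generates an analytic semigroup on $W_p^k(\T^n,E)$ for all $k\in\N_0$ and $p\in[1,\infty]$. Results of this kind on $\R^n$ can be found in \cite{BDH1,BDH2}. For $x$-dependent toroidal symbols, again with $\rho\ge n+1$, continuity in Besov spaces was proved in \cite{BDHNe}.

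The theory of Fourier multipliers indicates that the geometry of $E$ should enter. The order $n+1$ appears in the multiplier theorem of Amann \cite{Am} on Besov spaces, and Girardi--Weis \cite{GW} lowered it to any order above $n/t$ if $E$ has Fourier type $t$; see also Hyt\"onen \cite{Hy04} and, for the circle, Arendt--Bu \cite{AB}. In the scalar case, the $p$-dependent order $n|1/p-1/2|$ is classical, see Calder\'on--Torchinsky \cite{CT}. Less is known in the converse direction. K\"onig \cite{Ko} showed that all functions in $C^1(\T,E)$ have absolutely convergent Fourier series exactly if $E$ has nontrivial type. The sharpness of the order $n/t$ has been tested in particular spaces, and Hyt\"onen \cite{Hy10} asked whether Fourier type is the right parameter for operator-valued multipliers at all. We are not aware of an earlier result which identifies the critical order in each individual Banach space.

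We do this for the generation problem. Let $r=r(E)\in[1,2]$ be the supremum of the Fourier types of $E$, and set
\begin{equation}\label{1-1}
 \rho_*:=n\Big(\frac1r-\frac1{\max\{p,p',r'\}}\Big)\in[0,n].
\end{equation}
Our main result, Theorem~\ref{main}, states that generation holds for every real $\rho>\rho_*$, even for symbols depending smoothly on $x$, and fails for every $\rho<\rho_*$. There is no assumption on $E$ in either direction. If $r>1$, which by Bourgain \cite{Bo} means that $E$ has nontrivial type, the theorem of \cite{BDHN} is therefore true for all $p$ if $\rho>n/r$, and we show that it is false for $\rho=n/r$ (Corollary~\ref{cor}). For a single $p\in(1,\infty)$ and $r>1$, the order $\rho_*$ is strictly smaller than the order $n/r$ suggested by \cite{GW}. For example, if $E=L^4$ and $\frac43\le p\le4$, then $\rho_*=n/2$, whereas $n/r=3n/4$. In Theorem~\ref{leb} we decide the endpoint $\rho=\rho_*$ for all Lebesgue spaces $E$ and all $p$. The answer is not a function of $n$, $p$ and $r$ alone: for $n\ge2$ and $p=1$, the order $\rho=n$ suffices if $E=L^1$ but not if $E=L^\infty$. For general $E$, some endpoint cases remain undecided (Remark~\ref{open}).

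The counterexamples rest on Theorem~\ref{poly}, which provides trigonometric polynomials of extremal size in every Banach space. Its proof in Section~2 adapts the random dilations and the submultiplicativity argument from Bourgain's proof that type implies Fourier type (\cite{Bo}, see also \cite{HNVW3}, Section~13.1). Section~3 contains the dyadic multiplier estimates, Section~4 the main result, and Section~5 the endpoint theorem.

\section{Vector-valued trigonometric polynomials and the Fourier type}

In what follows, $E\ne\{0\}$ is a complex Banach space with dual $E'$, and $(X,Y)$ is one of the pairs $(E,E')$ and $(E',E)$, with bilinear pairing $\langle\cdot,\cdot\rangle$. The torus carries the normalized measure and is represented by $[-\pi,\pi]^n$. We write $e_\bk(x):=e^{i\bk\cdot x}$, $\langle\bk\rangle:=(1+|\bk|^2)^{1/2}$ and $Q_N:=\{0,\dots,N-1\}^n$, and $\delta_1,\dots,\delta_n$ are the unit vectors of $\Z^n$. The letters $c,C$ denote positive constants which may change from line to line. Since $Y$ is norming for $X$, we have for finite sums and $u\in\{1,2\}$
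\begin{equation}\label{2-1}
 \Big\|\sum_\bk v_\bk e_\bk\Big\|_{L^u(\T^n,X)}=\sup\Big\{\Big|\sum_\bk\langle v_\bk,\hat g(\bk)\rangle\Big|: g\in C(\T^n,Y),\ \|g\|_{L^{u'}}\le1\Big\}.
\end{equation}

\begin{definition}
The space $E$ has Fourier type $t\in[1,2]$ if $g\mapsto\hat g$ is bounded from $L^t(\T^n,E)$ to $\ell^{t'}(\Z^n,E)$. The supremum of these $t$ is denoted by $r=r(E)$.
\end{definition}

This property does not depend on $n$, passes to smaller exponents, and holds for $E$ if and only if it holds for $E'$. It is equivalent to the boundedness of the inverse transform from $\ell^t(\Z^n,E)$ to $L^{t'}(\T^n,E)$. For an infinite-dimensional space $L^u$, one has $r=\min\{u,u'\}$. We refer to \cite{HNVW1}, Section~2.4, for these facts.

A family of points in $\T^n$ will be called $N$-separated if its members have mutual distance at least $1/N$ in the maximum metric. We fix $\phi\in C_c^\infty(\R^n)$ with $\phi=1$ on $[-2,2]^n$ and set $V_N:=\sum_\bk\phi(\bk/N)e_\bk$. The following sampling inequality is standard.

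\begin{lemma}\label{samp}
Let $P=\sum_{\bk\in Q_N}v_\bk e_\bk$ with $v_\bk\in X$, let $(\eta_j)_j$ be $N$-separated, and let $u\in\{1,2\}$. Then $N^{-n}\sum_j\|P(\eta_j)\|^u\le C\|P\|_{L^u}^u$.
\end{lemma}

\begin{proof}
Poisson summation gives $|V_N(x)|\le CN^n(1+N|x|)^{-n-1}$. From $P=V_N*P$ and H\"older's inequality we get $\|P(\eta)\|^u\le C\int_{\T^n}|V_N(\eta-x)|\,\|P(x)\|^u\,dx$. Now use $\sum_j|V_N(\eta_j-x)|\le CN^n$.
\end{proof}

For $u\in[1,\infty]$, let $B_u^X(N)$ be the best constant in
\[ \Big\|\sum_{\bk\in Q_N}v_\bk e_\bk\Big\|_{L^1(\T^n,X)}\le B_u^X(N)\,N^{-n/u}\,\|(v_\bk)\|_{\ell^u(Q_N,X)}.\]
We write $\hat g^*(1)\ge\hat g^*(2)\ge\dots$ for the decreasing rearrangement of $(\|\hat g(\bk)\|)_{\bk}$.

\begin{lemma}\label{hash}
Let $g\in C(\T^n,X)$, $u\in[1,\infty]$ and $N\in\N$. With $C$ depending only on $n$, we have

a) $\sum_{\bk\in Q_N}\|\hat g(\bk)\|\le CB_u^X(N)\|g\|_{L^u}$,

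b) $K\hat g^*(K)\le CB_u^X(N)\|g\|_{L^u}$ for $1\le K\le N^n$.
\end{lemma}

\begin{proof}
Let $\Theta\in\R^{n\times n}$ and $A\subset\Z^n$ be such that $(\Theta^\top\bk)_{\bk\in A}$ is $N$-separated in $\T^n$. Set $P_x:=\sum_{\bl\in Q_N}g(x+\Theta\bl)e_\bl$. By translation invariance,
\[ \hat g(\bk)=N^{-n}\int_{\T^n}e^{-i\bk\cdot x}P_x(-\Theta^\top\bk)\,dx.\]
Lemma~\ref{samp} and H\"older's inequality in $x$ yield
\begin{equation}\label{2-2}
 \sum_{\bk\in A}\|\hat g(\bk)\|\le C\int_{\T^n}\|P_x\|_{L^1}\,dx\le CB_u^X(N)\|g\|_{L^u}.
\end{equation}
Part a) is the case $A=Q_N$, $\Theta=\frac{2\pi}NI$.

For b), let $A_0$ index $K$ largest coefficients of $g$, and choose the entries of $\Theta$ independently and uniformly in $[0,2\pi)$. For $\bk\ne\bk'$, the point $\Theta^\top(\bk-\bk')$ is uniformly distributed on $\T^n$. Hence $\Theta^\top\bk$ and $\Theta^\top\bk'$ are closer than $1/N$ with probability $(\pi N)^{-n}\le\frac1{3K}$. The expected number of $\bk\in A_0$ for which this happens with some other $\bk'\in A_0$ is at most $K/3$. So for some $\Theta$, \eqref{2-2} applies to a set $A\subset A_0$ with at least $2K/3$ elements.
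\end{proof}

The next result has no loss in the exponent, which will matter at the endpoint.

\begin{theorem}\label{poly}
There exist $c>0$ and an infinite set $\mathcal N\subset\N$ such that
\[ B_\infty^E(N)\ge cN^{n/r}\quad\text{and}\quad B_\infty^{E'}(N)\ge cN^{n/r}\quad(N\in\mathcal N).\]
\end{theorem}

\begin{proof}
By \eqref{2-1} and Lemma~\ref{hash} a), $B_\infty^E(N)\le CB_\infty^{E'}(N)$. Thus it suffices to exclude
\begin{equation}\label{2-3}
 B_\infty^E(N)=o(N^{n/r})\quad(N\to\infty).
\end{equation}
For $r=2$ this is done by Khintchine's inequality, taking $v_\bk=\pm v$ with a unit vector $v$. So let $r<2$.

\textbf{(i)} Suppose that $B_\infty^E(N)\le w(N^n)$ for all $N$, where $w(K)=c_1K^{\theta_1}+c_2K^{\theta_2}$ with $c_1,c_2\ge0$ and $\theta_1,\theta_2\in(\frac12,1]$. In this step, $C$ does not depend on $c_1,c_2$. Lemma~\ref{hash} b) with $N=\lceil K^{1/n}\rceil$ gives $\hat g^*(K)\le CK^{-1}w(K)\|g\|_{L^\infty}$ for $g\in C(\T^n,E)$. Summing over $K$ and using \eqref{2-1}, we obtain for every finite $A\subset\Z^n$
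\[ \Big\|\sum_{\bk\in A}v_\bk e_\bk\Big\|_{L^1(\T^n,E')}\le Cw(|A|)\max_{\bk\in A}\|v_\bk\|.\]
Now order a family $(v_\bk)_{\bk\in Q_N}$ by decreasing norm and apply this to the elements with rank in $[2^j,2^{j+1})$, which have norm at most $2^{-j/u}\|(v_\bk)\|_{\ell^u}$. It follows that
\begin{equation}\label{2-4}
 B_u^{E'}(N)\le CN^{n/u}\sum_{1\le 2^j\le N^n}2^{-j/u}w(2^j).
\end{equation}

\textbf{(ii)} We claim that $B_\infty^E(N)=O(N^{n\theta})$ with $\theta\in(\frac12,1)$ implies $r\ge1/\theta$. For $1<u<1/\theta$, \eqref{2-4} gives $B_u^{E'}(N)\le CN^{n/u}$. By Lemma~\ref{hash} b), $\hat g^*(K)\le CK^{-1/u'}\|g\|_{L^u(\T^n,E')}$, so the $E'$-valued Fourier transform is of weak type $(u,u')$. Marcinkiewicz interpolation with the trivial $(1,\infty)$ bound shows that $E'$, and hence $E$, has every Fourier type $t<u$. This proves the claim.

\textbf{(iii)} Let $\gamma(N)$ be the norm of $(v_\bk)\mapsto\sum v_\bk e_\bk$ as a map from $\ell^2(Q_N,E)$ to $L^2(\T^n,E)$. We show that
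\begin{equation}\label{2-5}
 \gamma(NL)\le C_0\gamma(N)\gamma(L)\quad(N,L\in\N).
\end{equation}
A polynomial $P=\sum_{\bk\in Q_{NL}}v_\bk e_\bk$ has the form $P(x)=H(x,Nx)$ with
\[ H(x,y):=\sum_{\bk\in Q_N}\sum_{\bl\in Q_L}v_{\bk+N\bl}\,e_\bk(x)e_\bl(y).\]
For each $y\in\T^n$, the solutions of $Nx=y$ are $N$-separated. By Lemma~\ref{samp},
\[ \|P\|_{L^2}^2=\int_{\T^n}N^{-n}\sum_{x:\,Nx=y}\|H(x,y)\|^2dy\le C\|H\|_{L^2(\T^{2n},E)}^2.\]
As $\|H\|_{L^2}\le\gamma(N)\gamma(L)\|(v_\bk)\|_{\ell^2}$, we get \eqref{2-5}.

\textbf{(iv)} Assume \eqref{2-3}, set $\theta_1:=1/r$, and fix $\theta_2\in(\frac12,\frac1r)$. For every $\epsilon>0$, the hypothesis of (i) holds with $c_1=\epsilon$ and some $c_2=c_2(\epsilon)$. Then \eqref{2-4} gives $B_2^{E'}(N)\le Cw(N^n)$, and Lemma~\ref{hash} b) yields for $g\in C(\T^n,E')$
\[ \sum_{\bk\in Q_N}\|\hat g(\bk)\|^2\le C\sum_{K=1}^{N^n}\frac{w(K)^2}{K^2}\|g\|_{L^2}^2\le CN^{-n}w(N^n)^2\|g\|_{L^2}^2.\]
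By \eqref{2-1}, $\gamma(N)\le CN^{-n/2}w(N^n)$ with $C$ independent of $\epsilon$. Therefore $\gamma(N)=o(N^{n(1/r-1/2)})$, and there are $N_0\ge2$ and $\theta\in(\frac12,\frac1r)$ with $C_0\gamma(N_0)\le N_0^{n(\theta-1/2)}$. From \eqref{2-5} and the monotonicity of $\gamma$ we get $\gamma(N)\le CN^{n(\theta-1/2)}$ for all $N$. Hence $B_\infty^E(N)\le N^{n/2}\gamma(N)\le CN^{n\theta}$, and (ii) gives $r\ge1/\theta>r$, a contradiction.
\end{proof}

\section{Symbols of fractional smoothness and dyadic estimates}

For $a\colon\Z^n\to L(E)$ and $\bh\in\Z^n$, let $\Delta_\bh a:=a(\cdot+\bh)-a$ and $\Delta^\alpha:=\Delta_{\delta_1}^{\alpha_1}\cdots\Delta_{\delta_n}^{\alpha_n}$. If $a$ grows at most polynomially, $\op[a]$ is defined on the space $\mathscr D'(\T^n,E)$ of $E$-valued distributions by $(\op[a]f)\hat{\ }(\bk)=a(\bk)\hat f(\bk)$. If $a$ is rapidly decreasing, $\op[a]$ is the convolution with $\check a:=\sum_\bk a(\bk)e_\bk$.

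\begin{definition}\label{symb}
Let $m\in\R$ and $\rho\ge0$, and let $\sigma:=\rho-\lfloor\rho\rfloor$.

a) The class $S^{m,\rho}$ consists of all $a\colon\Z^n\to L(E)$ with
\[ \|\Delta^\alpha a(\bk)\|\le C\langle\bk\rangle^{m-|\alpha|},\qquad \|\Delta_\bh\Delta^\alpha a(\bk)\|\le C|\bh|^\sigma\langle\bk\rangle^{m-|\alpha|-\sigma}\]
for $|\alpha|\le\rho$, $\bk\in\Z^n$ and $0<|\bh|\le|\bk|/2$. The best constant is $\|a\|_{S^{m,\rho}}$.

b) The class $C^\infty S^{m,\rho}$ consists of all $a\colon\T^n\times\Z^n\to L(E)$ which are smooth in $x$ and for which all seminorms $\sup_x\|\partial_x^\beta a(x,\cdot)\|_{S^{m,\rho}}$ are finite. We expand $a(x,\bk)=\sum_\bl e_\bl(x)a_\bl(\bk)$ and set $\op[a]:=\sum_\bl e_\bl\op[a_\bl]$.

c) For $m>0$, a symbol $a\in C^\infty S^{m,\rho}$ is parabolic if there are $\omega\ge0$ and $\kappa>0$ such that $b_\lambda(x,\bk):=(a(x,\bk)+\lambda)^{-1}$ exists and satisfies
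\[ \|b_\lambda(x,\bk)\|\le\kappa\,(\langle\bk\rangle^m+|\lambda|)^{-1}\]
whenever $x\in\T^n$, $\Re\lambda\ge0$ and $|\bk|^2+|\lambda|^{2/m}\ge\omega^2$.
\end{definition}

The classes decrease as $\rho$ increases. For integer $\rho$ and $x$-independent symbols, these are the notions of \cite{BDHN}. In b), the norms $\|a_\bl\|_{S^{m,\rho}}$ decrease rapidly in $\bl$. Hence $\op[a]$ acts on $\mathscr D'(\T^n,E)$, each Fourier coefficient of $\op[a]f$ being an absolutely convergent series. For smooth $f$ it is given by the usual formula $\sum_\bk e_\bk(x)a(x,\bk)\hat f(\bk)$. We write $\Sigma_R:=\{\lambda\in\C:\Re\lambda\ge0,\ |\lambda|\ge R\}$.

\begin{lemma}\label{res}
Let $a\in C^\infty S^{m,\rho}$ be parabolic and $R\ge\max\{1,\omega^m\}$. For $\lambda\in\Sigma_R$, the symbols $b_\lambda$, $\lambda b_\lambda$ and $\lambda(\lambda b_\lambda-1)$ are bounded in $C^\infty S^{-m,\rho}$, $C^\infty S^{0,\rho}$ and $C^\infty S^{m,\rho}$, respectively.
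\end{lemma}

\begin{proof}
The identity $\Delta_\bh b_\lambda=-b_\lambda(\cdot+\bh)(\Delta_\bh a)b_\lambda$ shows that $b_\lambda(x,\cdot)$ is bounded in $S^{-m,\sigma}$ and $\lambda b_\lambda(x,\cdot)$ is bounded in $S^{0,\sigma}$. By the same identity and the Leibniz rule, $\partial_x^\beta\Delta^\alpha b_\lambda$ is a linear combination of products
\[ b_\lambda\prod_i\big[(\partial_x^{\beta_i}\Delta^{\alpha_i}a)\,b_\lambda\big]\quad\text{with}\quad\sum_i\alpha_i=\alpha,\]
in which each factor is evaluated at a fixed shift of $\bk$. The classes $S^{\nu,\sigma}$ are invariant under fixed shifts, and $S^{\nu,\sigma}\cdot S^{\nu',\sigma}\subset S^{\nu+\nu',\sigma}$ continuously. So the product over $i$ is bounded in $S^{-|\alpha|,\sigma}$, which gives the first two statements. The third follows from $\lambda(\lambda b_\lambda-1)=-a\cdot\lambda b_\lambda$ and the Leibniz rule.
\end{proof}

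The next lemma combines a decomposition of the kernel with the elementary $L^u$-$L^v$ bound under Fourier type, for which we refer to Rozendaal--Veraar \cite{RV}.

\begin{lemma}\label{single}
Let $E$ have Fourier type $t$, let $p\in[1,\infty]$, and set $\frac1s:=\frac1t-\frac1{\max\{p,p',t'\}}$. Let $\tau>n/s$, $L\in\N$ and $R=2^J$ with $J\in\N_0$. If $d\colon\Z^n\to L(E)$ has finite support and
\[ \|d\|_{\ell^s}\le R^{n/s},\qquad\|\Delta_{h\delta_i}^Ld\|_{\ell^s}\le R^{n/s}(h/R)^\tau\quad(1\le h\le R,\ 1\le i\le n),\]
then $\|\op[d]\|_{L(L^p(\T^n,E))}\le C$ with $C$ independent of $d$ and $R$.
\end{lemma}

\begin{proof}
\textbf{(i)} Set $u:=\min\{p,t\}$ and $v:=\max\{p,t'\}$. Then $u\le p\le v$, $\frac1s=\frac1u-\frac1v$, and $E$ has the Fourier types $u$ and $v'$. For a rapidly decreasing symbol $b$ we get
\[ \|\op[b]f\|_{L^v}\le C\|b\hat f\|_{\ell^{v'}}\le C\|b\|_{\ell^s}\|\hat f\|_{\ell^{u'}}\le C\|b\|_{\ell^s}\|f\|_{L^u}.\]
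In particular, $\|\op[b]\|_{L(L^p)}\le C\|b\|_{\ell^s}$. Assume now that $\check b$ is supported in $\{|x|\le1/h\}$ with $h\in\N$. Divide $\T^n$ into cubes $I$ of side $2\pi/h$, and let $I^*$ be the union of $I$ and its neighbours. By H\"older's inequality,
\[ \|\op[b]f\|_{L^p(I)}\le h^{n/v-n/p}\|\op[b](1_{I^*}f)\|_{L^v}\le Ch^{-n/s}\|b\|_{\ell^s}\|f\|_{L^p(I^*)}.\]
Thus $\|\op[b]\|_{L(L^p)}\le Ch^{-n/s}\|b\|_{\ell^s}$.

\textbf{(ii)} Let $\psi\in C_c^\infty(\{|x|<1\})$ with $\psi=1$ near $0$, and decompose $\check d$ according to
\[ 1=\psi(Rx)+\sum_{j=0}^{J-1}\big(\psi(2^jx)-\psi(2^{j+1}x)\big)+(1-\psi(x)).\]
The functions $e^{-ix_l}-1$, $l=1,\dots,n$, have no common zero in $\T^n\setminus\{0\}$. Hence $\psi(x)-\psi(2x)=\sum_l\eta_l(x)(e^{-ix_l}-1)^L$ with $\eta_l\in C_c^\infty(\{|x|<1\})$, and $1-\psi$ has the same form with coefficients in $C^\infty(\T^n)$. The Fourier coefficients of $\psi(h\,\cdot)$ and $\eta_l(h\,\cdot)$ are bounded in $\ell^1$ for $h\ge1$, and $(e^{-ihx_l}-1)^L\check d$ is the kernel of $\Delta_{h\delta_l}^Ld$. So the symbols of the pieces have $\ell^s$-norms at most $CR^{n/s}$, $CR^{n/s}(2^j/R)^\tau$ and $CR^{n/s-\tau}$, respectively. By (i),
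\[ \|\op[d]\|_{L(L^p)}\le C\sum_{j=0}^J(2^j/R)^{\tau-n/s}\le C.\qedhere\]
\end{proof}

We fix $\phi_0\in C_c^\infty(\{|\xi|<2\})$ with $\phi_0(\xi)=1$ for $|\xi|\le1$ and set $\phi_j:=\phi_0(2^{-j}\cdot)-\phi_0(2^{1-j}\cdot)$ for $j\in\N$.

\begin{theorem}\label{dyad}
Let $p\in[1,\infty]$ and $\rho>\rho_*$, with $\rho_*$ from \eqref{1-1}. There is $\epsilon\in(0,1)$ such that for all $\nu\in\R$, $a\in S^{\nu,\rho}$, $j\in\N_0$ and $\bl\in\Z^n$
\begin{align}
 \|\op[\phi_ja]\|_{L(L^p(\T^n,E))}&\le C_\nu2^{j\nu}\|a\|_{S^{\nu,\rho}},\label{3-1}\\
 \|\op[\Delta_\bl(\phi_ja)]\|_{L(L^p(\T^n,E))}&\le C_\nu|\bl|^\epsilon\,2^{j(\nu-\epsilon)}\|a\|_{S^{\nu,\rho}}.\label{3-2}
\end{align}
\end{theorem}

\begin{proof}
Choose a Fourier type $t$ of $E$ for which the exponent $s$ of Lemma~\ref{single} satisfies $n/s<\rho$. Let $\|a\|_{S^{\nu,\rho}}=1$, $R:=2^j$ and $d:=R^{-\nu}\phi_ja$. Then $d$ is bounded in $S^{0,\rho}$ and supported where $\langle\bk\rangle\approx R$. For $|\alpha|\le\rho$, this gives
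\[ \|\Delta^\alpha d\|_{\ell^s}\le CR^{n/s-|\alpha|},\qquad\|\Delta_\bh\Delta^\alpha d\|_{\ell^s}\le CR^{n/s-|\alpha|}(|\bh|/R)^\sigma\quad(\bh\ne0).\]
Here we used that these functions are supported on at most $CR^n$ points, and that for $|\bh|\ge cR$ the second bound follows from the first. Set $L:=\lfloor\rho\rfloor+1$. As $\Delta_{h\delta_i}$ is a sum of $h$ translates of $\Delta_{\delta_i}$, we obtain
\begin{equation}\label{3-3}
 \|\Delta_{h\delta_i}^Ld\|_{\ell^s}\le CR^{n/s}(h/R)^\rho,\qquad\|\Delta_\bl d\|_{\ell^s}\le CR^{n/s}(|\bl|/R)^{\min\{\rho,1\}}.
\end{equation}
Lemma~\ref{single} with $\tau=\rho$ yields \eqref{3-1}.

Now choose $\theta\in(0,1)$ with $\tau:=(1-\theta)\rho>n/s$, and set $\epsilon:=\theta\min\{\rho,1\}$. Both bounds in \eqref{3-3} also hold for $\Delta_{h\delta_i}^L\Delta_\bl d$. Taking geometric means, we find
\[ \|\Delta_\bl d\|_{\ell^s}\le C(|\bl|/R)^\epsilon R^{n/s},\qquad\|\Delta_{h\delta_i}^L\Delta_\bl d\|_{\ell^s}\le C(|\bl|/R)^\epsilon R^{n/s}(h/R)^\tau.\]
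So \eqref{3-2} follows from Lemma~\ref{single} applied to $\Delta_\bl d$.
\end{proof}

\section{The critical order for the generation of semigroups}

From now on, $m>0$, $\rho>0$, $k\in\N_0$ and $p\in[1,\infty]$ are fixed, and $W:=W_p^k(\T^n,E)$. The realization $A_{a,k}$ of $a\in C^\infty S^{m,\rho}$ is the restriction of $\op[a]$ to $\{f\in W:\op[a]f\in W\}$. As in \cite{BDHN} and \cite{Lu}, analytic semigroups need not be strongly continuous at $0$.

Fourier multipliers commute with derivatives, so \eqref{3-1} and \eqref{3-2} also hold in $L(W)$. Multiplication by $e_\bl$ has norm at most $C\langle\bl\rangle^k$ in $L(W)$. By Poisson summation, the scalar multipliers $\op[\zeta(\cdot/R)]$ are uniformly bounded on $L^p(\T^n,E)$ and on $W$ for $R\ge1$ and $\zeta$ in a bounded subset of $C_c^\infty(\R^n)$.

\begin{theorem}\label{suff}
Let $\rho>\rho_*$, and let $a\in C^\infty S^{m,\rho}$ be parabolic. Then there is $R>0$ such that $A_{a,k}+\lambda$ is invertible for $\lambda\in\Sigma_R$ and
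\begin{equation}\label{4-1}
 \|(A_{a,k}+\lambda)^{-1}\|_{L(W)}\le\frac C{|\lambda|}\quad(\lambda\in\Sigma_R).
\end{equation}
\end{theorem}

\begin{proof}
\textbf{(i)} Let $\lambda$ be as in Lemma~\ref{res}, write $b:=b_\lambda$, and choose $J\in\N_0$ with $2^{Jm}\le|\lambda|<2^{(J+1)m}$. We have
\[ \lambda b=\phi_0(2^{-J}\cdot)+\sum_{j\le J}\phi_j(\lambda b-1)+\sum_{j>J}\phi_j\lambda b.\]
We apply \eqref{3-1} to the Fourier coefficients with respect to $x$ of $\lambda b-1$ (with $\nu=m$) and of $b$ (with $\nu=-m$). By Lemma~\ref{res},
\begin{equation}\label{4-2}
 \|\lambda\op[b]\|_{L(W)}\le C\Big(1+\sum_{j\le J}\frac{2^{jm}}{|\lambda|}+\sum_{j>J}\frac{|\lambda|}{2^{jm}}\Big)\le C.
\end{equation}
If $a$ does not depend on $x$, then $\op[b]$ is the inverse of $\op[a]+\lambda$ on $\mathscr D'(\T^n,E)$, and we are done.

\textbf{(ii)} In general, let $a_\bl$ and $b_\bh$ denote the Fourier coefficients of $a$ and $b$ with respect to $x$. Every multiplier $d$ satisfies $\op[d]e_\bl=e_\bl\op[d(\cdot+\bl)]$. This gives $(\op[a]+\lambda)\op[b]=1+T_1$ and $\op[b](\op[a]+\lambda)=1+T_2$ on $\mathscr D'(\T^n,E)$, where
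\[ T_1=\sum_{\bl,\bh}e_{\bl+\bh}\op[(\Delta_\bh a_\bl)b_\bh],\qquad T_2=\sum_{\bl,\bh}e_{\bl+\bh}\op[(\Delta_\bl b_\bh)a_\bl].\]
We write $(\Delta_\bh a_\bl)b_\bh=\sum_{i,j}\Delta_\bh(\phi_ja_\bl)\,\phi_ib_\bh$. By Peetre's inequality, only terms with $2^{|i-j|}\le C\langle\bh\rangle$ are nonzero. By Theorem~\ref{dyad} and Lemma~\ref{res}, for every $N$ the operator belonging to such a term has norm at most
\[ C_N\langle\bl\rangle^{-N}\langle\bh\rangle^{-N}\,2^{j(m-\epsilon)}(2^{im}+|\lambda|)^{-1}.\]
Summation over $i$ costs a fixed power of $\langle\bh\rangle$. The operator $T_2$ is treated in the same way, with the terms $\Delta_\bl(\phi_jb_\bh)\,\phi_ia_\bl$ and $2^{|i-j|}\le C\langle\bl\rangle$. For large $N$ we obtain
\[ \|T_1\|_{L(W)}+\|T_2\|_{L(W)}\le C\sum_{j\ge0}2^{-j\epsilon}\frac{2^{jm}}{2^{jm}+|\lambda|},\]
which is at most $\frac12$ for large $|\lambda|$. For these $\lambda$, the operator $A_{a,k}+\lambda$ is injective and has the right inverse $\op[b](1+T_1)^{-1}$. Now \eqref{4-1} follows from \eqref{4-2}.
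\end{proof}

We turn to the converse. Let $U:=(1,9)^n$, and fix $\zeta\in C_c^\infty(\{\xi_1>0\})$ with $\zeta=1$ on $U$. For a test function $F$ on $\R^n$ we set $\check F(x):=\int_{\R^n}e^{ix\cdot\xi}F(\xi)\,d\xi$. The norm $\|\cdot\|_{C^\rho}$ controls the suprema of the derivatives up to order $\lfloor\rho\rfloor$ and, if $\sigma>0$, their H\"older seminorms of order $\sigma$. We consider the statement that there is a constant $C$ with
\begin{equation}\label{B}
 \Big|\int_{\R^n}\langle M(\xi)F(\xi),G(\xi)\rangle\,d\xi\Big|\le C\|M\|_{C^\rho}\|\check F\|_{L^p(\R^n,E)}\|\check G\|_{L^{p'}(\R^n,E')}
\end{equation}
for all $M\in C_c^\infty(U,L(E))$, $F\in C_c^\infty(\R^n,E)$ and $G\in C_c^\infty(\R^n,E')$.

\begin{lemma}\label{red}
If \eqref{B} fails, then there is a parabolic $a\in S^{m,\rho}$ such that $-A_{a,k}$ generates neither an analytic nor a strongly continuous semigroup on $W$.
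\end{lemma}

\begin{proof}
\textbf{(i)} We first pass to the torus by the argument of de Leeuw \cite{dL}. For each $j\in\N$ there are $M_j,F,G$ with $\|M_j\|_{C^\rho}\le\frac15$ and $|\int\langle M_jF,G\rangle|>j\|\check F\|_{L^p}\|\check G\|_{L^{p'}}$. By Poisson summation,
\[ f_R(x):=\sum_\bk F(\bk/R)e_\bk(x)=R^n\sum_\bl\check F(R(x+2\pi\bl)),\]
so $\limsup_{R\to\infty}R^{-n/p'}\|f_R\|_{L^p}\le\|\check F\|_{L^p}$. The same holds for $g_R:=\sum_\bk G(\bk/R)e_\bk$ with $p$ and $p'$ interchanged. Moreover,
\[ R^{-n}\int_{\T^n}\big\langle(\op[M_j(\cdot/R)]f_R)(x),g_R(-x)\big\rangle\,dx=R^{-n}\sum_\bk\langle M_jF,G\rangle(\bk/R)\]
converges to $\int\langle M_jF,G\rangle$. Hence we can choose $R_j\ge1$ with $R_{j+1}\ge2R_j$ such that the sets $R_j\supp\zeta$ are disjoint and
\begin{equation}\label{4-4}
 \|\op[M_j(\cdot/R_j)]\|_{L(L^p(\T^n,E))}\ge j.
\end{equation}

\textbf{(ii)} The functions $\widetilde M_j:=(1+M_j)^{-1}-1$ are supported in $U$, bounded in $C^\rho$, and satisfy $\|\widetilde M_j(\xi)\|\le\frac14$. With $\lambda_j:=R_j^m$, we define
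\[ a(\bk):=\langle\bk\rangle^m+\sum_j(\langle\bk\rangle^m+\lambda_j)\widetilde M_j(\bk/R_j).\]
The $j$-th term is supported in $\{R_j\le\langle\bk\rangle\le CR_j\}$, and differences are averages of derivatives. So $a\in S^{m,\rho}$ and $\|a(\bk)-\langle\bk\rangle^m\|\le\frac12\langle\bk\rangle^m$. As $|\langle\bk\rangle^m+\lambda|\ge\max\{\langle\bk\rangle^m,|\lambda|\}$ for $\Re\lambda\ge0$, a Neumann series shows that $a$ is parabolic with $\omega=0$.

The functions $s_j(\xi):=\zeta(\xi)(1+(R_j^{-2}+|\xi|^2)^{m/2})$ are bounded in $C_c^\infty(\R^n)$, and by construction
\[ \lambda_j(a(\bk)+\lambda_j)^{-1}s_j(\bk/R_j)=\zeta(\bk/R_j)+M_j(\bk/R_j).\]
If $-A_{a,k}$ generates a semigroup of either kind, then $\lambda_j(A_{a,k}+\lambda_j)^{-1}$ is bounded in $L(W)$ for large $j$. On trigonometric polynomials this operator has the symbol $\lambda_j(a+\lambda_j)^{-1}$. Therefore $\op[M_j(\cdot/R_j)]$ is bounded in $L(W)$, uniformly in $j$.

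For $f\in L^p(\T^n,E)$, let $f_j:=R_j^{-k}\op[\zeta_k(\cdot/R_j)]f$ with $\zeta_k(\xi):=(i\xi_1)^{-k}\zeta(\xi)$. Then $\|f_j\|_W\le C\|f\|_{L^p}$ and $\partial_1^k\op[M_j(\cdot/R_j)]f_j=\op[M_j(\cdot/R_j)]f$. This contradicts \eqref{4-4}.
\end{proof}

In an arbitrary Banach space we will test \eqref{B} with operators of rank one. Let $\langle v_0,v_0'\rangle=1$. We may take $M(\xi)=\langle\cdot,H(\xi)\rangle v_0$ and $G=\zeta v_0'$, or $M(\xi)=\langle\cdot,v_0'\rangle H(\xi)$ and $F=\zeta v_0$. In this way, \eqref{B} implies
\begin{equation}\label{B1}
 \Big|\int_{\R^n}\langle F(\xi),H(\xi)\rangle\,d\xi\Big|\le C\|H\|_{C^\rho}\|\check F\|_{L^q(\R^n,X)}
\end{equation}
for $F\in C_c^\infty(\R^n,X)$ and $H\in C_c^\infty(U,Y)$, both for $(X,q)=(E,p)$ and for $(X,q)=(E',p')$.

We fix $0\le\chi\in C_c^\infty(U)$ with $\sum_\bl\chi^2(\cdot+2\pi\bl)=1$. Since $(\chi e_\bl)\check{\ }=\check\chi(\cdot+\bl)$, the norms in \eqref{B} and \eqref{B1} can be estimated by means of
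\begin{equation}\label{4-6}
 \Big\|\sum_\bl|c_\bl|\,|\check\chi(\cdot+\bl)|\Big\|_{L^q(\R^n)}\le C\|(c_\bl)\|_{\ell^q}\quad(1\le q\le\infty).
\end{equation}

\begin{lemma}\label{test}
For $N\in\mathcal N$ there exist $F_N=\chi\sum_{\bl\in N\delta_1+Q_N}v_\bl e_\bl$ with $v_\bl\in X$, $\|v_\bl\|\le1$, and $H_N\in C_c^\infty(U,Y)$ such that
\[ \int_{\R^n}\langle F_N,H_N\rangle\,d\xi\ge cN^{n/r},\qquad\|\partial^\alpha H_N\|_{L^\infty}\le C_\alpha N^{|\alpha|}\quad(\alpha\in\N_0^n).\]
\end{lemma}

\begin{proof}
Theorem~\ref{poly} and multiplication by $e_{N\delta_1}$ give $P=\sum_{\bl\in N\delta_1+Q_N}v_\bl e_\bl$ with $\|v_\bl\|\le1$ and $\|P\|_{L^1}\ge cN^{n/r}$. Choose $g\in C(\T^n,Y)$ with $\|g\|_{L^\infty}\le1$ and $\int_{\T^n}\langle P,g\rangle\ge\frac12\|P\|_{L^1}$. This integral does not change if $g$ is replaced by $V_N*g$. Set $F_N:=\chi P$ and $H_N:=\chi\,(V_N*g)$, and note that $\|\partial^\alpha V_N\|_{L^1}\le C_\alpha N^{|\alpha|}$.
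\end{proof}

We have now collected everything needed for the main result.

\begin{theorem}\label{main}
Let $E\ne\{0\}$ be an arbitrary Banach space, $r=r(E)$, $n\in\N$, $m>0$, $k\in\N_0$, $p\in[1,\infty]$, $\rho>0$, and
\[ \rho_*=n\Big(\frac1r-\frac1{\max\{p,p',r'\}}\Big).\]

a) If $\rho>\rho_*$, then for every parabolic $a\in C^\infty S^{m,\rho}$ the estimate \eqref{4-1} holds, and $-A_{a,k}$ generates an analytic semigroup on $W_p^k(\T^n,E)$. For $p<\infty$, this is a $C_0$-semigroup.

b) If $\rho<\rho_*$, or if $\rho=\rho_*$ and $\max\{p,p'\}>r'$, then there is an $x$-independent parabolic $a\in S^{m,\rho}$ such that $-A_{a,k}$ generates neither an analytic nor a strongly continuous semigroup on $W_p^k(\T^n,E)$.
\end{theorem}

\begin{proof}
a) This follows from Theorem~\ref{suff} and \cite{Lu}, Proposition~2.1.11, by which a bound $C/|\lambda|$ for the resolvent on a right half-plane implies sectoriality. The domain contains the trigonometric polynomials, which are dense for $p<\infty$.

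b) By Lemma~\ref{red}, it suffices to disprove \eqref{B}. Assume that \eqref{B} holds, and set $q:=\max\{p,p'\}$.

\textbf{(i)} Let $q\le r'$, so that $\rho_*=n(2/r-1)$. For $N\in\mathcal N$, take $F_N,H_N$ from Lemma~\ref{test} with $X=E$, and $\widetilde F_N,\widetilde H_N$ from the same lemma with $X=E'$. For $\eta\in U-U$ we apply \eqref{B} to
\[ M(\xi):=\langle\cdot,H_N(\xi)\rangle\widetilde H_N(\xi+\eta),\qquad F:=F_N,\qquad G:=\widetilde F_N(\cdot+\eta).\]
We have $\|M\|_{C^\rho}\le CN^\rho$, and $\|\check F\|_{L^p}\|\check G\|_{L^{p'}}\le CN^n$ by \eqref{4-6}. Integration over $\eta$ gives
\[ cN^{2n/r}\le\int_{\R^n}\langle F_N,H_N\rangle\,d\xi\int_{\R^n}\langle\widetilde F_N,\widetilde H_N\rangle\,d\xi\le CN^{\rho+n}.\]
As $\mathcal N$ is infinite, $\rho\ge\rho_*$, contrary to the hypothesis.

\textbf{(ii)} Let $q>r'$, so that $\rho\le\rho_*=n(1/r-1/q)$. Choose $X$ such that \eqref{B1} holds with this $q$. Let $L\in\N$ and $J:=L^n$. Take $J$ disjoint cubes $\xi_j+L^{-1}U\subset U$ and $N_1,\dots,N_J\in\mathcal N$ with $N_{j+1}\ge2N_j$. We set
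\begin{align*}
 H(\xi)&:=\sum_{j=1}^J(LN_j)^{-\rho_*}H_{N_j}(L(\xi-\xi_j)),\\
 F(\xi)&:=L^{n/q'}\sum_{j=1}^JN_j^{-n/q}F_{N_j}(L(\xi-\xi_j)).
\end{align*}
The terms of $H$ are bounded in $C^\rho$ and have disjoint supports, so $\|H\|_{C^\rho}\le C$. Further,
\[ \|\check F(x)\|\le L^{-n/q}\sum_{j=1}^J\ \sum_{\bl\in N_j\delta_1+Q_{N_j}}N_j^{-n/q}\,|\check\chi(x/L+\bl)|.\]
The sets $N_j\delta_1+Q_{N_j}$ are disjoint, and \eqref{4-6} yields $\|\check F\|_{L^q}\le CJ^{1/q}$. On the other hand,
\[ \int_{\R^n}\langle F,H\rangle\,d\xi\ge c\sum_{j=1}^J(LN_j)^{-n/q-\rho_*}N_j^{n/r}=cJL^{-n/r}=cJ^{1/r'}.\]
Since $1/r'>1/q$, this contradicts \eqref{B1} for large $L$.
\end{proof}

Let us call $\rho>0$ \emph{sufficient} for $(p,E)$ if $-A_{a,k}$ generates an analytic semigroup on $W_p^k(\T^n,E)$ for every parabolic $a\in S^{m,\rho}$. The number $\rho_*$ is largest for $p\in\{1,\infty\}$, where it equals $n/r$. So Theorem~\ref{main} gives the optimal form of the theorem in \cite{BDHN} for spaces of nontrivial type.

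\begin{corollary}\label{cor}
Let $r(E)>1$. Then $\rho$ is sufficient for $(p,E)$ for all $p\in[1,\infty]$ if and only if $\rho>n/r(E)$. In particular, the smallest integer with this property is $\lfloor n/r(E)\rfloor+1\le n$.
\end{corollary}

\section{The endpoint for Lebesgue spaces}

Theorem~\ref{main} leaves out the case $\rho=\rho_*$ with $r\le p\le r'$. We begin with two lemmas for $r=1$, where $\rho_*=n$ for all $p$.

\begin{lemma}\label{linf}
If $E$ contains the spaces $\ell_K^\infty$, $K\in\N$, uniformly, then $\rho=n$ is not sufficient for $(1,E)$. If $E'$ contains them uniformly, then $\rho=n$ is not sufficient for $(\infty,E)$.
\end{lemma}

\begin{proof}
Let $Y$ be the space containing the $\ell_K^\infty$. By Lemma~\ref{red}, it suffices to disprove \eqref{B1} for $q=\infty$. Let $(w_\bl)_{\bl\in Q_N}\subset Y$ be uniformly equivalent to the unit vector basis of $\ell^\infty(Q_N)$. By the theorems of Hahn--Banach and Helly, there are uniformly bounded biorthogonal vectors $v_\bl\in X$. For $F:=\chi\sum v_\bl e_{-\bl}$ and $H:=\chi\sum\langle\bl\rangle^{-n}w_\bl e_\bl$, the norms $\|\check F\|_{L^\infty}$ and $\|H\|_{C^n}$ are bounded in $N$, whereas $\int\langle F,H\rangle=(2\pi)^n\sum_{\bl\in Q_N}\langle\bl\rangle^{-n}\to\infty$.
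\end{proof}

The next lemma is a discrete variant of Bourgain's Hardy-type inequality for the Fourier transform on $W_1^1$ and of its refinements, see Pe{\l}czy\'nski--Wojciechowski \cite{PW} and Kolyada \cite{Kol}. We include a proof. For $j\in\N_0$, let $Z_j:=\{x\in\T^n:\frac\pi2<2^j|x|_\infty\le\pi\}$ and $[f]_{j,t}:=2^{jn/t}\|f\|_{L^t(Z_j)}$.

\begin{lemma}\label{hardy}
Let $n\ge2$ and $2\le t<\infty$. For $d\colon\Z^n\to\C$ with finite support,
\[ \sum_{j\ge0}2^{-jn}[\check d]_{j,t}\le C\sum_{|\alpha|=n}\|\Delta^\alpha d\|_{\ell^1}.\]
\end{lemma}

\begin{proof}
On $Z_j$ we have $|\check d|\le C2^{j(n-1)}\sum_l|(\Delta_{\delta_l}^{n-1}d)\check{\ }|$. Hence it suffices to show
\[ \sum_{j\ge0}2^{-j}[\check d]_{j,t}\le CP,\quad\text{where }P:=\sum_{l=1}^n\|\Delta_{\delta_l}d\|_{\ell^1}.\]
Splitting $d$ into four parts, we may assume $d\ge0$. Then $d=\int_0^\infty1_{\{d>\tau\}}d\tau$, and $P$ is the integral of the corresponding quantities for the level sets. So we may assume $d=1_S$ with a finite set $S\neq\emptyset$. Write $P=\mu^{n-1}$. The Loomis--Whitney inequality gives $|S|\le\mu^n$, and thus $2^{-j}[\check d]_{j,t}\le CP\mu2^{-j}$.

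On $Z_j$ we also have $\max_l|e^{-i2^jx_l}-1|\ge\sqrt2$. By the Hausdorff--Young inequality,
\[ \|\check d\|_{L^t(Z_j)}\le\sum_l\|\Delta_{2^j\delta_l}1_S\|_{\ell^{t'}}\le C(2^jP)^{1/t'},\]
which means $2^{-j}[\check d]_{j,t}\le CP(2^j/\mu)^{(n-1)/t}$. We sum this bound over $2^j\le\mu$ and the previous one over $2^j>\mu$.
\end{proof}

\begin{theorem}\label{leb}
Let $E=L^u(\Omega)$ be infinite-dimensional, with $\Omega$ $\sigma$-finite and $u\in[1,\infty]$. Then $\rho>0$ is sufficient for $(p,E)$ if and only if one of the following holds:

a) $\rho>n\big(|\frac1u-\frac12|+\max\{|\frac1u-\frac12|,|\frac1p-\frac12|\}\big)$,

b) $\rho=n\ge2$, $u=1$ and $p<\infty$,

c) $\rho=n\ge2$, $u=\infty$ and $p>1$.
\end{theorem}

\begin{proof}
We have $r=\min\{u,u'\}$, and the bound in a) equals $\rho_*$. By Theorem~\ref{main}, only the case $r<2$, $r\le p\le r'$ and $\rho=n/s$ with $\frac1s=\frac1r-\frac1{r'}$ remains.

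\textbf{(i)} Assume b). We prove \eqref{3-1}. Let $d:=2^{-j\nu}\phi_ja$ with $\|a\|_{S^{\nu,n}}\le1$, so that $\|\Delta^\alpha d\|_{\ell^1}\le C$ for $|\alpha|=n$. Fix $t\in[2,\infty)$ with $t>p$. For $v\in E$, we apply Lemma~\ref{hardy} to $d(\cdot)v$ at almost every point of $\Omega$ and integrate over $\Omega$. By Minkowski's inequality,
\[ \sum_{i\ge0}2^{-in}[\check d(\cdot)v]_{i,t}\le C\sum_{|\alpha|=n}\sum_\bk\|\Delta^\alpha d(\bk)v\|\le C\|v\|.\]
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. For $f\in L^p(\T^n,E)$ and $0\le g\in L^{p'}(\T^n)$, H\"older's inequality on each $Z_i$ gives
\begin{align*}
 \int_{\T^n}\|\op[d]f(x)\|g(x)\,dx&\le\int_{\T^n}\int_{\T^n}\|\check d(z)f(y)\|\,g(y+z)\,dz\,dy\\
 &\le C\int_{\T^n}\|f(y)\|\,(\mathcal M(g^{t'})(y))^{1/t'}dy\le C\|f\|_{L^p}\|g\|_{L^{p'}},
\end{align*}
because $t'<p'$. This is \eqref{3-1}. In case c), the space $E'$ is isometric to an $L^1$-space by Kakutani's theorem. The above argument, which does not need $\sigma$-finiteness, applies to the transposed symbol on $L^{p'}(\T^n,E')$, and \eqref{3-1} follows by duality. In both cases, part (i) of the proof of Theorem~\ref{suff}, which uses only \eqref{3-1} and Lemma~\ref{res}, shows that $\rho=n$ is sufficient.

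\textbf{(ii)} The cases $(u,p)=(1,\infty)$ and $(u,p)=(\infty,1)$ are covered by Lemma~\ref{linf}. It remains to disprove \eqref{B} if $1<r<2$, and if $r=n=1$. Suppose that it holds. As $E$ contains contractively complemented isometric copies of $\ell_K^u$, \eqref{B} holds for these spaces, uniformly in $K$. After a transposition, which interchanges $p$ and $p'$, we may assume $u=r$. Approximating the identity strongly by conditional expectations of finite rank, we obtain \eqref{B} for every separable $L^r$-space, with one constant. By taking direct sums, $M$ may also act between two such spaces.

Let $1<r<2$, and let $w$ be a scalar trigonometric polynomial. Denote by $v_\bl$ the unit vectors of $\ell^r(Q_N)$, and set $g_\bh:=e_{-\bh}\in L^{r'}(\T^n)$. We define $M(\xi)\colon\ell^r(Q_N)\to L^r(\T^n)$ by $M(\xi)v_\bl:=\chi(\xi)w(\cdot-\xi)e_\bl$, and
\[ F(\xi):=\chi(\xi)\sum_{\bl\in Q_N}e^{-i\bl\cdot\xi}v_\bl,\qquad G(\xi):=\chi(\xi)\sum_{\bh\in Q_N}e^{i\bh\cdot\xi}g_\bh.\]
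The operator $M(\xi)$ is the contraction $\ell^r\to L^{r'}$, $v_\bl\mapsto e_\bl$, followed by multiplication with $\chi(\xi)w(\cdot-\xi)\in L^s$. Hence $\|M\|_{C^\rho}\le C\|w\|_{H_s^\rho(\T^n)}$, where $H_s^\rho$ is the Bessel potential space. Moreover, $\langle MF,G\rangle=\chi^3\sum_{\bl,\bh\in Q_N}\hat w(\bh-\bl)$. So \eqref{B} and \eqref{4-6} yield
\[ N^{-n}\Big|\sum_{\bl,\bh\in Q_N}\hat w(\bh-\bl)\Big|\le C\|w\|_{H_s^{n/s}(\T^n)}.\]
The left-hand side tends to $|w(0)|$ as $N\to\infty$. This is a contradiction, since $H_s^{n/s}(\T^n)$ does not embed into $L^\infty(\T^n)$ for $1<s<\infty$.

For $r=n=1$, we use the target space $\ell^1(Q_N,L^1(\T))$ instead. We place $\chi(\xi)w(\cdot-\xi)e_\bl$ in its $\bl$-th coordinate and take $g_\bh:=(\sgn(\bh-\bl)e_{-\bh})_{\bl\in Q_N}$. The same computation gives
\[ \Big|\sum_{\bl\in\Z}\sgn(\bl)\hat w(\bl)\Big|\le C\|w\|_{W_1^1(\T)}.\]
If $w$ has mean zero and $w'+1$ is the Fej\'er kernel of order $K$, the right-hand side is bounded, while the left-hand side grows like $\log K$.
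\end{proof}

\begin{remark}\label{open}
For a general Banach space, we do not characterize when $\rho=\rho_*$ is sufficient in the range $r\le p\le r'$. By Theorem~\ref{leb}, such a characterization needs more information on $E$ than $r$.

For the statement for all $p$ simultaneously, only $r=1$, $\rho=n$ is in question. By Lemma~\ref{linf} and the Maurey--Pisier theorem, the equivalence in Corollary~\ref{cor} remains true if $E$ or $E'$ has no finite cotype. It is thus proved here for all spaces except those of trivial type for which both $E$ and $E'$ have finite cotype. According to the recent preprint \cite{OA}, which is not used above, no such space has the approximation property.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Am} H.~Amann. Operator-valued Fourier multipliers, vector-valued Besov spaces, and applications. \emph{Math. Nachr.}, 186:5--56, 1997.

\bibitem{AB} W.~Arendt and S.~Bu. Operator-valued Fourier multipliers on periodic Besov spaces and applications. \emph{Proc. Edinb. Math. Soc.}, 47:15--33, 2004.

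\bibitem{BDH1} B.~Barraza Mart\'inez, R.~Denk, and J.~Hern\'andez Monz\'on. Pseudodifferential operators with non-regular operator-valued symbols. \emph{Manuscripta Math.}, 144:349--372, 2014.

\bibitem{BDH2} B.~Barraza Mart\'inez, R.~Denk, and J.~Hern\'andez Monz\'on. Analytic semigroups of pseudodifferential operators on vector-valued Sobolev spaces. \emph{Bull. Braz. Math. Soc.}, 45:197--242, 2014.

\bibitem{BDHN} B.~Barraza Mart\'inez, R.~Denk, J.~Hern\'andez Monz\'on, and T.~Nau. Generation of semigroups for vector-valued pseudodifferential operators on the torus. \emph{J. Fourier Anal. Appl.}, 22:823--853, 2016. arXiv:1504.04473.

\bibitem{BDHNe} B.~Barraza Mart\'inez, R.~Denk, J.~Hern\'andez Monz\'on, and M.~Nendel. Mapping properties for operator-valued pseudodifferential operators on toroidal Besov spaces. arXiv:1706.07327.

\bibitem{Bo} J.~Bourgain. Vector-valued Hausdorff--Young inequalities and applications. In \emph{Geometric aspects of functional analysis (1986/87)}, Lecture Notes in Math. 1317, pages 239--249. Springer, 1988.

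\bibitem{CT} A.~P. Calder\'on and A.~Torchinsky. Parabolic maximal functions associated with a distribution, II. \emph{Adv. Math.}, 24:101--171, 1977.

\bibitem{dL} K.~de Leeuw. On $L_p$ multipliers. \emph{Ann. of Math.}, 81:364--379, 1965.

\bibitem{GW} M.~Girardi and L.~Weis. Operator-valued Fourier multiplier theorems on Besov spaces. \emph{Math. Nachr.}, 251:34--51, 2003.

\bibitem{Hy04} T.~Hyt\"onen. Fourier embeddings and Mihlin-type multiplier theorems. \emph{Math. Nachr.}, 274/275:74--103, 2004.

\bibitem{Hy10} T.~Hyt\"onen. New thoughts on the vector-valued Mihlin--H\"ormander multiplier theorem. arXiv:0909.3225.

\bibitem{HNVW1} T.~Hyt\"onen, J.~van Neerven, M.~Veraar, and L.~Weis. \emph{Analysis in Banach spaces, Vol.~I}. Springer, 2016.

\bibitem{HNVW3} T.~Hyt\"onen, J.~van Neerven, M.~Veraar, and L.~Weis. \emph{Analysis in Banach spaces, Vol.~III}. Springer, 2023.

\bibitem{Kol} V.~I. Kolyada. Estimates of Fourier transforms in Sobolev spaces. \emph{Studia Math.}, 125:67--74, 1997.

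\bibitem{Ko} H.~K\"onig. On the Fourier-coefficients of vector-valued functions. \emph{Math. Nachr.}, 152:215--227, 1991.

\bibitem{Lu} A.~Lunardi. \emph{Analytic semigroups and optimal regularity in parabolic problems}. Birkh\"auser, 1995.

\bibitem{OA} OpenAI. The cotype--cotype conjecture under the approximation property. Preprint, github.com/openai/math, September 2026.

\bibitem{PW} A.~Pe{\l}czy\'nski and M.~Wojciechowski. Molecular decompositions and embedding theorems for vector-valued Sobolev spaces with gradient norm. \emph{Studia Math.}, 107:61--100, 1993.

\bibitem{RV} J.~Rozendaal and M.~Veraar. Fourier multiplier theorems involving type and cotype. arXiv:1605.09340.

\bibitem{RT} M.~Ruzhansky and V.~Turunen. \emph{Pseudo-differential operators and symmetries}. Birkh\"auser, 2010.

\end{thebibliography}

\end{document}
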